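\documentclass[11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Nf}{N_{\le m}}

\begin{document}

\title{When Nash blow-ups commute with jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Fernex and Docampo, the Nash blow-up commutes with main components of jet schemes up to an open immersion. We determine, in every dimension and characteristic, the orders for which this extends to flag higher Nash blow-ups, and we identify the image of the immersion. In characteristic zero we characterize, for all orders, the varieties for which the two operations commute exactly. Jets may be modelled on any finite local algebra. We also answer a question of Barajas and Duarte.
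\end{abstract}

\maketitle

\section{Introduction}

The \emph{Nash blow-up} $N(X)$ of a variety $X$ over a field $k$ parameterizes the tangent spaces at smooth points and their limits. Using $m$-th infinitesimal neighborhoods instead of tangent spaces, Yasuda defined the \emph{higher Nash blow-ups} $N_m(X)$, with $N_1(X)=N(X)$ \cite{Yas07}. These are not compatible with products, a defect which he removed by introducing the \emph{flag higher Nash blow-up} \cite{Yas09}. The latter is the component of $N_1(X)\times_X\dots\times_XN_m(X)$ dominating $X$, and we denote it by $\Nf(X)$.

Let $J_n'(X)$ be the main component of the $n$-th jet scheme of $X$. De Fernex and Docampo proved that there is an open immersion $J_n'(N(X))\hookrightarrow N(J_n'(X))$ over $J_n'(X)$ \cite[Theorem~1.1]{dFD19}. Their theorem does not say what the image is, or when it is everything. Moreover, the proof depends on a formula for the differentials of jet schemes \cite{dFD20} whose analogue for higher differentials is false. This was observed by Barajas and Duarte \cite{BD}, who left the relation with higher Nash blow-ups as a question.

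We treat these problems for the jet schemes $J_A(X)$ of morphisms $\Spec A\to X$, where $(A,\fm)$ is any finite local $k$-algebra with residue field $k$ and $\fm\ne0$ (see \cite{Mus}). The usual jet schemes correspond to $A=k[s]/(s^{n+1})$. For every $m\ge1$ there is a birational map
\[
\iota_{A,m}\colon J_A'(\Nf(X))\dashrightarrow \Nf(J_A'(X))
\]
over the main component $J_A'(X)$. Our first result gives the exact range in which it is always an open immersion.

\begin{theorem}\label{th:range}
For positive integers $m$ and $d$, the following are equivalent:
\begin{enumerate}
\item $\iota_{A,m}$ is an open immersion for every variety of dimension $d$;
\item $\iota_{A,m}$ is a morphism for every variety of dimension $d$;
\item $m!\ne0$ in $k$, and either $m\le2$ or $(m,d)=(3,1)$.
\end{enumerate}
Furthermore, the image of $\iota_{A,1}$ consists of those limits of tangent spaces to $J_A'(X)$ that are free as modules over $A$.
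\end{theorem}

The theorem of de Fernex and Docampo is property (1) for $m=1$ and $A=k[s]/(s^{n+1})$. In all the cases listed in (3), the image is the explicit open set $U$ defined before Lemma~\ref{le:inverse}.

The next theorem decides when the two operations commute exactly. Here the order is unrestricted, and both kinds of higher Nash blow-up are allowed.

\begin{theorem}\label{th:iso}
Let $X$ be a variety of dimension $d$ over an algebraically closed field of characteristic zero. Let $m\ge1$, let $n$ be the largest integer with $\fm^n\ne0$, and set $r=m+n$. The following are equivalent:
\begin{enumerate}
\item $\iota_{A,m}$ is an isomorphism;
\item the birational map $J_A'(N_m(X))\dashrightarrow N_m(J_A'(X))$ is an isomorphism;
\item the fibers of the truncation $J_r'(X)\to J_{r-1}'(X)$ have dimension at most $d$;
\item locally on the normalization $\widetilde X$, there are algebraically independent functions $x_1,\dots,x_d\in\cO_X$ with respect to which all derivatives of order at most $r$ of functions in $\cO_X$ belong to $\cO_{\widetilde X}$.
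\end{enumerate}
\end{theorem}

Thus the answer depends only on $m+n$. For the plane curve $y^a=x^b$, with $1<a<b$ coprime, the condition is $m+n<b/a$. For a normal variety it is equivalent to smoothness, and it holds for all $m$ and $n$ precisely when $\widetilde X$ is smooth and unramified over $X$ (Corollary~\ref{co:smooth}). Condition (3) may be compared with Ishii's theorem that, in characteristic zero, flatness of one truncation map of the full jet schemes forces smoothness \cite{Ish09}.

One might try to get past the range of Theorem~\ref{th:range} by replacing $\Nf(X)$ with a larger model of $X$. This cannot be done.

\begin{theorem}\label{th:nomodel}
Assume either that $m\ge3$ and $d\ge2$, or that $m=\operatorname{char}k>0$ and $d\ge1$. Then there is a variety $X$ of dimension $d$, normal in the first case, such that for no proper birational morphism $Y\to X$ is the map $J_A'(Y)\dashrightarrow N_m(J_A'(X))$ a morphism.
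\end{theorem}

The question at the end of \cite{BD} is whether $N_m(J_n'(X))$ agrees with the compactification of $J_n'(N_m(X))$ that \cite[Theorem~1.2]{dFD19} attaches to the sheaf of differentials of order $m$. Theorem~\ref{th:nomodel} and Example~\ref{ex:simple} show that, for every $m\ge2$ and $n\ge1$, these are in general different modifications of $J_n'(X)$.

Our proofs work with modules of Taylor expansions. The positive part of Theorem~\ref{th:range} is a count of generators. Theorem~\ref{th:iso} combines restriction to the zero section with the valuative criterion of properness. These arguments occupy Section~2, and the counterexamples are computed in Section~3.

\section{Proofs}

A variety is an integral, separated, generically smooth scheme of finite type over $k$. The scheme $J_A(X)$ is defined by $J_A(X)(Z)=X(Z\times\Spec A)$. It is affine over $X$. Set $\ell=\dim_kA$ and $d=\dim X$. \'Etale coordinates on an open set $V\subset X$ identify $J_A(V)$ with $V\times\mathbb A^{d(\ell-1)}$, and $J_A'(X)$ is the reduced closure of $J_A(V)$. The constant jets form the \emph{zero section} $X\to J_A'(X)$.

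Let $\Om^{(m)}=I/I^{m+1}$, where $I$ is the ideal of the diagonal. Then $N_m(X)$ is the Nash transformation $N(\Om_X^{(m)})$, that is, the universal birational morphism for which the pull-back of $\Om_X^{(m)}$ is locally free modulo torsion \cite{OZ91,Yas07}. We use this in the following form.

Let $\Spec B\subset X$ be an affine open set and $K$ the function field. For $f\in K$, let $\tau(f)=\tau_m(f)\in\Om_K^{(m)}$ be the class of $1\otimes f-f\otimes1$. If $x_1,\dots,x_d$ is a separating transcendence basis and $h_a=\tau(x_a)$, then $\Om_K^{(m)}=(h)/(h)^{m+1}\subset K[h]/(h)^{m+1}$ and
\[
\tau(f)=T_f(h):=\sum_{1\le|\alpha|\le m}\partial_\alpha f\cdot h^\alpha,
\]
where the $\partial_\alpha$ are the divided partial derivatives. We write $\partial_a=\partial/\partial x_a$. For a ring $B\subset R\subset K$, let
\[
L_m(B,R)=\sum_{f\in B}R\,\tau(f)\subset\Om^{(m)}_K.
\]
Since $\tau(fg)=f\tau(g)+g\tau(f)+\tau(f)\tau(g)$, this module is also spanned by the nonempty products of the $\tau(f)$, with $f$ in any set of algebra generators of $B$. The map $\Spec R\to X$ lifts to $N_m(X)$ if and only if $L_m(B,R)$ is locally free, and this module is then the pull-back of the tautological bundle. Given a $K$-basis of $\Om_K^{(m)}$ contained in $L_m(B,B)$, the open subset of $N_m(\Spec B)$ where it generates the tautological bundle is affine. Its ring is generated over $B$ by the coordinates of the $\tau(f)$, $f\in B$, in that basis.

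Fix a basis $\eps_0=1,\eps_1,\dots,\eps_{\ell-1}$ of $A$ such that $\eps_1,\dots,\eps_{\ell-1}$ span $\fm$ and the span of $\eps_2,\dots,\eps_{\ell-1}$ contains $\fm^2$. The coefficients in this basis of an element of $M\otimes A$, for a vector space $M$, are called its \emph{components}. Write $J_A'(\Spec B)=\Spec B_A$, and let $K_A$ be the fraction field of $B_A$. The universal jet gives a homomorphism
\[
K\to K_A\otimes A,\qquad f\mapsto f^A=\sum_jf^{(j)}\eps_j .
\]
We identify $f^{(0)}$ with $f$ and put $\dot f=f^{(1)}$, so that $f\mapsto\dot f$ is a derivation. The algebra $B_A$ is generated by the $f^{(j)}$, with $f$ in a set of generators of $B$. The $x_a^{(j)}$ form a separating transcendence basis of $K_A$.

The universal jet also induces a multiplicative map $\Om_K^{(m)}\to\Om_{K_A}^{(m)}\otimes A$, $\theta\mapsto\theta^A$, with
\begin{equation}\label{eq:comp}
(c\theta)^A=c^A\theta^A\quad(c\in K),\qquad \tau(f)^A=\sum_j\tau(f^{(j)})\,\eps_j .
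\end{equation}
In particular, the components of $h_a^A$ are the variables $h_a^{(j)}=\tau(x_a^{(j)})$. Suppose that $R$ is finitely generated. By \eqref{eq:comp}, \emph{the module $L_m(B_A,R_A)$ is spanned by the nonempty products of components of the $\theta^A$, where $\theta$ runs through any set of generators of $L_m(B,R)$.}

Let $U\subset\Nf(J_A'(X))$ be the open set of points $\xi$ with the following property. For each $i\le m$ there are $\binom{d+i}{d}-1$ functions $f_\mu$, regular at the image of $\xi$ in $X$, such that the elements $\tau_i(f_\mu^{(j)})$ are linearly independent in the fiber at $\xi$ of the $i$-th tautological bundle.

\begin{lemma}\label{le:inverse}
The inverse of $\iota_{A,m}$ is a morphism on $U$.
\end{lemma}

\begin{proof}
Let $S$ be the local ring at $\xi\in U$. Choose a neighborhood $\Spec B$ of the image of $\xi$ on which all the $f_\mu$ are regular, and fix $i$. The $\tau_i(f_\mu^{(j)})$ are part of a basis of $L_i(B_A,S)$. Looking at $j=0$, we see that the $\tau_i(f_\mu)$ are independent over $K$, so they form a basis of $\Om_K^{(i)}$.

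For $g\in B$, write $\tau_i(g)=\sum c_\mu\tau_i(f_\mu)$. By \eqref{eq:comp}, $\tau_i(g^{(j)})$ is a $K_A$-linear combination of the components of the $\tau_i(f_\mu)^A$, in which $\tau_i(f_\mu^{(0)})$ has coefficient $c_\mu^{(j)}$. Hence $c_\mu^{(j)}\in S$. Let $R$ be generated over $B$ by the $c_\mu$, for all $g$ and $i$. Then $\Spec R$ is open in $\Nf(X)$, and $R_A\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:range}]
Clearly (1) implies (2), and we show in Section~3 that (2) implies (3). Assume (3). Cover $\Nf(X)$ by affine open sets $\Spec R$, lying over affine open sets $\Spec B$. We take them so small that, for $i\le m$, the module $L_i(B,R)$ has a basis contained in $\tau_i(B)$ and the surjection $L_i(B,R)\to L_{i-1}(B,R)$ has free kernel. We claim the following for $i\le m$.
\begin{itemize}
\item[$(*)$] The module $L_i(B_A,R_A)$ is generated by as many elements as its rank, and these can be chosen to include the components of the $\theta^A$, for $\theta$ in a basis of $L_i(B,R)$.
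\end{itemize}
Such generators form a basis, and by \eqref{eq:comp} the choice of the basis of $L_i(B,R)$ is irrelevant. So $(*)$ shows that $\iota_{A,m}$ is a morphism with values in $U$. By Lemma~\ref{le:inverse}, it is then an isomorphism onto $U$.

\smallskip
\emph{Order one.} Choose $x_a\in B$ so that the $h_a$ form a basis of $L_1(B,R)$. Then $L_1(B_A,R_A)$ is generated by the $d\ell$ variables $h_a^{(j)}$.

\smallskip
\emph{Order two.} We have $L_2(B,R)=\bigoplus Rh_a\oplus Q$, where $Q$ is a free module of quadratic forms, of rank $\binom{d+1}2$, containing the products $h_ah_b$. Therefore $L_2(B_A,R_A)$ is generated by the variables, the quadratic monomials in them, and the components of the $\theta^A$ for $\theta$ in a basis of $Q$.

The $\ell\binom{d+1}2$ components of the products $h_a^Ah_b^A$, $a\le b$, are linearly independent quadratic forms over $k$. Indeed, suppose that $\sum\lambda_{ab}(h_a^Ah_b^A)=0$ with $\lambda_{ab}\in A^*$. Polarizing gives $\lambda_{ab}(uv)=0$ for $a<b$ and $2\lambda_{aa}(uv)=0$, for all $u,v\in A$. As $2\ne0$, all $\lambda_{ab}$ vanish.

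Let $C$ be a complement to the span of these components in the space of all quadratic forms over $k$. Since $h_ah_b\in Q$, the quadratic monomials in our list of generators can be replaced by a basis of $C$. This proves $(*)$.

\smallskip
\emph{Order three, $d=1$.} Here $6\ne0$. Write $g'=dg/dx$. After shrinking, $Q$ is generated by $\frac12f''h^2$ for some $f\in B$. Put $c=2/f''$. Then $f'\in R$, and $c\in R$ because $h^2\in Q$. The module $L_3(B,R)$ has a basis $h,\phi,\psi$, where $\psi$ is a multiple of $h^3$ and
\[
\phi=\tau_3(f)-f'h=c^{-1}h^2+\tfrac13(c^{-1})'h^3 .
\]
We have $h\phi=c^{-1}h^3=b\psi$ for some $b\in R$. Moreover $c\phi-h^2=-\frac13bc'\psi$ lies in $L_3(B,R)$, so $bc'\in R$.

Since $h^2\in R\phi+R\psi$, the module $L_3(B_A,R_A)$ is generated by the variables, the components of $\phi^A$, a basis of $C$, and a module $F$ of cubic forms. The module $F$ is spanned by the components of $\psi^A$, the cubic monomials, and the components of
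\[
\Theta=h^A\otimes\phi^A=h^A\otimes(c^{-1}h^2)^A\in\Om_{K_A}^{(3)}\otimes A\otimes A .
\]
We need to generate $F$ by $\binom{\ell+2}3$ elements that include the $\ell$ components of $\psi^A$.

Let $I_A$ be the kernel of the multiplication $\pi\colon A\otimes A\to A$. Define $\delta\colon A\otimes A\to\Om_{A/k}$ by $\delta(u\otimes v)=u\,dv-2v\,du$. On $I_A$, the map $\delta$ is three times the projection to $I_A/I_A^2$, so the kernel of $(\pi,\delta)$ is $I_A^2$. We extend $\pi$, $\delta$ and $d\colon A\to\Om_{A/k}$ linearly in the remaining tensor factor. The map $g\mapsto d(g^A)$ is a derivation of $K$, hence $d(g^A)=(g')^Ad(x^A)$. We obtain
\[
\pi(\Theta)=b^A\psi^A,\qquad
\delta(\Theta)=(h^3)^A\,d\big((c^{-1})^A\big)=-\tfrac12(bc')^A\,\psi^A\,d\big((f')^A\big).
\]
As $b$, $bc'$ and $f'$ belong to $R$, every linear form on $A\otimes A$ vanishing on $I_A^2$ sends $\Theta$ into the $R_A$-span of the components of $\psi^A$. So $\dim I_A^2$ additional generators account for all the components of $\Theta$.

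The generators chosen so far also account for the components of $h^A\otimes(h^A)^2=(1\otimes c^A)\Theta$. These are cubic forms over $k$. Their span has the same dimension as the subspace $\Sigma\subset A\otimes A$ spanned by the coefficients of $h^A\otimes(h^A)^2$, that is, by the tensors
\[
\rho(u,v,w)=u\otimes vw+v\otimes uw+w\otimes uv .
\]
Now $\pi(\rho(u,1,1))=3u$, and
\begin{multline*}
(u\otimes1)(1\otimes v-v\otimes1)(1\otimes w-w\otimes1)\\
=\rho(u,v,w)-\rho(uv,w,1)-\rho(uw,v,1)+\rho(uvw,1,1).
\end{multline*}
Thus $\pi(\Sigma)=A$ and $\Sigma\supset I_A^2$, so $\dim\Sigma\ge\ell+\dim I_A^2$. Consequently, at most $\binom{\ell+2}3-\ell-\dim I_A^2$ cubic monomials are still needed. This proves $(*)$, and hence (1).

\smallskip
It remains to interpret $U$ for $m=1$. Embed $X$ locally in $\mathbb A^N$. The tangent spaces to $J_A(X)\subset A^N$ are $A$-submodules, and hence so are their limits; this observation also underlies the proof in \cite{dFD19}. A point $\xi\in N(J_A'(X))$ with residue field $\kappa$ therefore gives a submodule $W\subset A_\kappa^N$ of dimension $d\ell$, where $A_\kappa=A\otimes\kappa$. By definition, $\xi\in U$ if and only if the differentials of some $f_1^A,\dots,f_d^A$ give an isomorphism $W\to A_\kappa^d$. Such a map is $A_\kappa$-linear, so $W$ is then free.

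Conversely, suppose that $W$ is free. Multiplication by a nonzero element annihilated by $\fm$ shows that $W/\fm W\to\kappa^N$ is injective. Some $d$ coordinates thus give an isomorphism $W/\fm W\to\kappa^d$, and hence an isomorphism $W\to A_\kappa^d$.
\end{proof}

For Theorem~\ref{th:iso} we need two lemmas. The first one records what happens along the zero section.

\begin{lemma}\label{le:zero}
Let $Y\to X$ be a birational morphism of varieties such that $J_A'(Y)\dashrightarrow N_m(J_A'(X))$ is a morphism. Let $R\supset B$ be a local ring of $Y$. Let $L^0$ be the $R$-module of polynomials in the $h_a^{(j)}$, taken modulo degree $m+1$, spanned by the nonempty products of components of the elements
\[
T_f(h^A)=\sum_{1\le|\alpha|\le m}\partial_\alpha f\cdot(h^A)^\alpha,\qquad f\in B .
\]
\begin{enumerate}
\item The module $L^0$ is free.
\item The morphism $Y\to X$ factors through $N(\Sym^m\Om_X)$.
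\item Suppose that $\operatorname{char}k=0$ and $x_1,\dots,x_d\in B$. Let $1\le i\le m$, and let $O\subset K$ be a local ring dominating $R$. If $\partial_\alpha B\subset O$ for $|\alpha|\le i$, then $\partial_\alpha B\subset R$ for $|\alpha|\le i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pull the tautological bundle back along the zero section of $Y$. The result is a free quotient of $R\otimes_{B_A}\Om_{B_A}^{(m)}$. It has the same rank as that module, because $J_A'(X)$ is smooth at the generic point of the zero section. It is therefore the image of that module in $K\otimes_{B_A}\Om^{(m)}_{B_A}$, and by \eqref{eq:comp} this image is $L^0$. This proves (1).

Choose $0\ne\eta\in\fm$ with $\eta^2=0$, and $\lambda\in A^*$ with $\lambda(1)=0$ and $\lambda(\eta)=1$. The linear substitution $h_a^A=h_a+\eta w_a$, with new variables $w_a$, turns $T_f(h^A)$ into
\[
T_f(h)+\eta\,DT_f(h),\qquad D=\sum_aw_a\,\partial/\partial h_a .
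\]
Let $\pi_j$ be this substitution followed by taking the part of degree $j$ in $w$. Then $\pi_m(L^0)$ is spanned by the products of $m$ linear forms $\sum_a\partial_af\cdot w_a$ with $f\in B$. In other words, it is $R\otimes\Sym^m\Om_B$ modulo torsion. The substitution $w_a=\lambda(h_a^A)$ sends such a product to the product of the corresponding $\lambda(T_f(h^A))$, and splits $\pi_m$. So $\pi_m(L^0)$ is free, which gives (2).

For (3), consider the elements
\[
b_\alpha=\lambda(h_1^A)^{m-i}\,\lambda\big((h^A)^\alpha\big)\in L^0,\qquad 1\le|\alpha|\le i .
\]
The polynomials in $\pi_{m-i+1}(L^0)$ have degree at most $i-1$ in $h$. Their coefficients involve only derivatives of order at most $i$, and so lie in $O$. The polynomials $\pi_{m-i+1}(b_\alpha)=w_1^{m-i}Dh^\alpha$ have coefficients in $k$ and are linearly independent, hence they remain so over the residue field of $O$. It follows that the $b_\alpha$ are independent modulo the maximal ideal of $R$, so they are part of a basis of $L^0$. For $f\in B$, the element
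\[
\lambda(h_1^A)^{m-i}\,\lambda\big(T_f(h^A)\big)=\sum_{1\le|\alpha|\le i}\partial_\alpha f\cdot b_\alpha
\]
belongs to $L^0$, and therefore its coefficients belong to $R$.
\end{proof}

In the rest of this section $k$ is algebraically closed of characteristic zero. A \emph{chart of order $r$} consists of an affine open set $\Spec R\subset\widetilde X$, an affine open set $\Spec B\subset X$ containing its image, and a transcendence basis $x_1,\dots,x_d\in B$, such that $\partial_\alpha B\subset R$ for $|\alpha|\le r$. Condition (4) of Theorem~\ref{th:iso} means that charts of order $r$ cover $\widetilde X$. If $N(X)\to X$ is finite, then $\widetilde X$ dominates $N(X)$, so charts of order one cover $\widetilde X$.

Fix a chart of order one. Let $O$ be the localization of $R$ at a prime of height one, with valuation $\ord$, and set
\[
\nu_j=\max\big(\{0\}\cup\{-\ord\partial_\alpha f\mid f\in B,\ |\alpha|=j\}\big).
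\]
The second lemma uses Puiseux expansions in codimension one, in the spirit of \cite{Stu72}.

\begin{lemma}\label{le:poles}
There is an integer $e\ge1$ such that $\nu_{j+1}\le\nu_j+e$, with equality if $\nu_j>0$. In particular, the sequence $\nu_j$ is nondecreasing, and if $\nu_j>0$ then $\nu_i/i<\nu_j/j$ for $1\le i<j$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $O$. For $f\in B$, the identity $df=\sum\partial_af\,dx_a$ holds in the free module $\Om_O$, and hence in $\Om_\kappa$. Since $\widetilde X\to X$ is finite, these $df$ span $\Om_\kappa$. So the residues of the $x_a$ generate a field of transcendence degree $d-1$. The center of $O$ in $k[x_1,\dots,x_d]$ is therefore generated by an irreducible polynomial $u$. Let $e=\ord u$.

We may assume that $\partial_1u\ne0$, and then $\partial_1u$ is a unit of $O$. So the partial derivatives with respect to $u,x_2,\dots,x_d$ span the same $O$-module as the $\partial_a$. The valued field $K$ embeds in $\overline{k(x_2,\dots,x_d)}((u^{1/e}))$, where these new derivatives act term by term. It follows that, for $0\ne g\in K$,
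\[
\min_a\ord\partial_ag\ge\ord g-e,
\]
with equality if $\ord g\ne0$. This gives the first assertion. As $\nu_1=0$, we have $\nu_j<je$. Hence $\nu_j>0$ implies $\nu_{j+1}/(j+1)>\nu_j/j$, and the rest follows.
\end{proof}

Since $R$ is normal, the chart has order $r$ if and only if $\nu_r=0$ for every choice of $O$.

The lemma also provides a supply of jets. Given $j\ge1$, choose a discrete valuation ring $O'$ dominating $O$, with fraction field $K'$ finite over $K$, and an element $c\in O'$ with $\ord c=\nu_j/j$. For $v,w\in k^d$, Taylor expansion along $x+cvs+ws^j$ gives a homomorphism $\varphi\colon K\to K'[s]/(s^{j+1})$, namely
\begin{equation}\label{eq:test}
\varphi(g)=\sum_{i=0}^js^ic^i\sum_{|\alpha|=i}v^\alpha\partial_\alpha g\;+\;s^j\sum_aw_a\partial_ag .
\end{equation}
By Lemma~\ref{le:poles}, it maps $B$ into $O'[s]/(s^{j+1})$. The resulting $O'$-point of $J_j(X)$ dominates $X$, so it lies in $J_j'(X)$.

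\begin{proof}[Proof of Theorem~\ref{th:iso}]
We treat (1) and (2) together. Let $Y$ be either $\Nf(X)$ or $N_m(X)$, and let $W$ be the blow-up of the same kind of $J_A'(X)$.

\smallskip
\emph{Condition (4) implies the other three.} Take a chart of order $r$, and let $E\subset R$ be generated over $B$ by the $\partial_\alpha f$ with $f\in B$ and $|\alpha|\le m$. Then $\Spec E$ is the open subset of $N_m(\Spec B)$ where the monomials $h^\alpha$ generate the tautological bundle. The modules $L_i(B,E)$ are free for $i\le m$, so $\Spec E$ is also open in $\Nf(X)$. We get a morphism $\widetilde X\to Y$, which is proper and hence surjective. Thus the sets $\Spec E$ cover $Y$.

The formula $\tau(f)^A=\sum(\partial_\alpha f)^A(h^A)^\alpha$ shows that the coefficients of the $\tau(f^{(j)})$ lie in $E_A$. They include all the $(\partial_\alpha f)^{(j)}$, which appear as coefficients of the monomials in the $h_a^{(0)}$. Hence they generate $E_A$ over $B_A$, and so $\Spec E_A$ is an open subset of $W$. The birational map $J_A'(Y)\dashrightarrow W$ is therefore a local isomorphism, and thus an open immersion.

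Let $M_A$ be the reduced component of $\widetilde X\times_XJ_A'(X)$ dominating $X$. It is finite and surjective over $J_A'(X)$. For $g\in K$, Taylor's formula gives
\[
g^A=\sum_{|\alpha|\le n}\partial_\alpha g\cdot(x^A-x)^\alpha .
\]
It follows that the ring of $M_A$ over our chart is the polynomial ring $R[x_a^{(j)}\mid j>0]$, and that it contains $E_A$. So $M_A\to J_A'(X)$ factors through a birational morphism $M_A\to J_A'(Y)$, which is proper and hence surjective. Consequently $J_A'(Y)$ is proper over $J_A'(X)$, and the open immersion into $W$ is an isomorphism.

The same description applies to the finite covers $M_r$ and $M_{r-1}$ of $J_r'(X)$ and $J_{r-1}'(X)$. It shows that $M_r\to M_{r-1}$ is locally a projection with fiber $\mathbb A^d$, which gives (3).

\smallskip
\emph{Condition (3) implies (4).} The substitution $s\mapsto s^r$ embeds $J_1'(X)$ in $J_r'(X)$. So the fiber over the constant $(r-1)$-jet at a closed point of $X$ contains the union of the limits of tangent spaces at that point. By (3) there are only finitely many such limits, and $N(X)\to X$ is finite.

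Take any chart of order one, and suppose that $\nu_r>0$ for some $O$. Use \eqref{eq:test} with $j=r$, and reduce modulo the maximal ideal of $O'$. By Lemma~\ref{le:poles} the coefficients of $s,\dots,s^{r-1}$ vanish. We get jets in $J_r'(X)$, defined over the residue field $\kappa'$ of $O'$, of the form
\[
f\mapsto\bar f+s^r\Big(\delta_v(f)+\sum_aw_a\overline{\partial_af}\Big),\qquad
\delta_v(f)=\overline{c^r\textstyle\sum_{|\alpha|=r}v^\alpha\partial_\alpha f}.
\]
They all lie over the same constant $(r-1)$-jet. We have $\delta_v\ne0$ for general $v$, while $\delta_v(x_a)=0$ because $r\ge2$. So the $d+1$ tangent vectors $\delta_v,\bar\partial_1,\dots,\bar\partial_d$ are independent over $\kappa'$. Rescaling $v$ and varying $w$, we see that the fiber contains their $k$-span, and hence their $\kappa'$-span. This contradicts (3). So every chart of order one has order $r$.

\smallskip
\emph{Each of (1) and (2) implies (4).} By assumption, Lemma~\ref{le:zero} applies to $Y$, and $J_A'(Y)\to J_A'(X)$ is proper. In characteristic zero $\fm^n$ is spanned by $n$-th powers, so $A$ has a subalgebra isomorphic to $k[s]/(s^{n+1})$. This gives compatible closed immersions $J_n'\subset J_A'$ for $X$ and $Y$. Hence $J_n'(Y)\to J_n'(X)$ is proper.

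We first show that $Y\to X$ is finite. Otherwise it contracts an integral curve $C$. Let $Z\to Y$ be the normalized blow-up of $C$, and let $G\subset Z$ be a prime divisor dominating $C$. At a general point of $G$, the varieties $Z$ and $G$ and the morphism $G\to C$ are smooth. So every $n$-jet of $C$ at a general point lifts to the smooth locus of $Z$, and therefore belongs to $J_n'(Y)$. The jets of $C$ at one such point form a closed copy of $\mathbb A^n$ in a fiber of $J_n'(Y)\to J_n'(X)$, against properness.

By Lemma~\ref{le:zero}(2), $N(\Sym^m\Om_X)$ is now finite over $X$. The morphism $N(X)\to N(\Sym^m\Om_X)$ is injective on closed points, since a linear subspace is determined by the forms of degree $m$ vanishing on it. Thus $N(X)\to X$ is finite.

Take any chart of order one and any $O$, and let $y\in Y$ be the center of $O$. Suppose that $\nu_i=0$ for some $1\le i\le m$. By Lemma~\ref{le:zero}(3), we have $\partial_\beta f\in\cO_{Y,y}$ for $f\in B$ and $|\beta|=i$. Use \eqref{eq:test} with $j=n$ and $w=0$. By properness this jet lifts to an $O'$-point of $J_n'(Y)$, so $\varphi(\cO_{Y,y})\subset O'[s]/(s^{n+1})$. In particular,
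\[
c^n\sum_{|\alpha|=n}v^\alpha\partial_\alpha\partial_\beta f\in O'\qquad\text{for all }v\in k^d .
\]
Since $\ord c^n=\nu_n$, this means that $\nu_{n+i}\le\nu_n$. By Lemma~\ref{le:poles}, that is only possible if $\nu_{n+i}=0$, and then also $\nu_{i+1}=0$. Starting from $\nu_1=0$ and proceeding up to $i=m$, we get $\nu_{m+n}=0$. Again, every chart of order one has order $r$.
\end{proof}

Recall Nobile's theorem: under the present assumptions on $k$, a variety whose Nash blow-up is an isomorphism is smooth \cite[Theorem~2]{Nob75}.

\begin{corollary}\label{co:smooth}
If $X$ is normal, then the conditions of Theorem~\ref{th:iso} hold if and only if $X$ is smooth. For arbitrary $X$, they hold for all $r\ge2$ if and only if $\widetilde X$ is smooth and $\widetilde X\to X$ is unramified.
\end{corollary}

\begin{proof}
If $\widetilde X$ is smooth and unramified over $X$, then it has \'etale coordinates coming from $X$, and these give charts of every order. Conversely, condition (4) implies that $\widetilde X$ dominates $N(X)$. If $X$ is normal, then $N(X)=X$ and $X$ is smooth.

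Suppose that the conditions hold for all $r$. The proof of the theorem shows that $\nu_j=0$ for all $j$, in any chart of order one and for any $O$. In the notation of the proof of Lemma~\ref{le:poles}, $\partial/\partial u$ is a combination of the $\partial_a$ with coefficients in $k[x]_{(u)}$, so all its powers map $B$ to $O$. Hence no fractional exponent occurs in the Puiseux expansion of an element of $B$, or of $K$. This gives $\partial_aO\subset O$ for every $O$, and so $\partial_aR\subset R$. Therefore $\Om_R$ modulo torsion is free on the $dx_a$. By Nobile's theorem $R$ is smooth, and it is unramified over $B$ because $x_a\in B$.
\end{proof}

The hypothesis on the characteristic cannot be dropped. In characteristic two the Nash blow-up of the cusp $y^2=x^3$ is an isomorphism, so $\iota_{A,1}$ is an isomorphism for every $A$, although the normalization is ramified.

\section{Explicit computations}

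We return to an arbitrary field $k$. The examples for Theorem~\ref{th:nomodel} come from a single obstruction, which involves only the generic point of one divisor over $X$.

\begin{lemma}\label{le:obstruction}
Let $R=k[t,y_2,\dots,y_d]$, and let $X=\Spec B$ for a finitely generated subalgebra $B\subset R$ with the same fraction field. Suppose that $\theta\in\Om_R^{(m)}$ satisfies
\[
t\theta,\ \dot t\theta\in L_m(B_A,R_A),\qquad\theta\notin L_m(B,R_{(t)}).
\]
Then $X$ has the property stated in Theorem~\ref{th:nomodel}.
\end{lemma}

\begin{proof}
Let $\sigma\colon R_A\to R$ be the zero section, and let $S$ be the localization of the polynomial ring $R_A$ at $\sigma^{-1}(tR)$. If $Y\to X$ is proper and birational, then $\Spec R\dashrightarrow Y$ is defined at the prime $(t)$, so $\Spec S$ maps to $J_A'(Y)$.

Suppose that $J_A'(Y)$ maps to $N_m(J_A'(X))$. Then $L_m(B_A,S)$ is free. The ring $S$ is factorial and $t,\dot t$ are coprime, so $\theta\in L_m(B_A,S)$. The map $\Om_S^{(m)}\to\Om_{R_{(t)}}^{(m)}$ induced by $\sigma$ fixes $\theta$ and sends $L_m(B_A,S)$ into $L_m(B,R_{(t)})$. This is a contradiction.
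\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nomodel}]
Suppose first that $m\ge3$ and $d\ge2$. Put $y=y_2$, $z_j=ty^j$, and
\[
B=k[z_0,\dots,z_{m-1},y_3,\dots,y_d],\qquad\theta=t\,\tau(y)^m .
\]
Then $X$ is the product of an affine space with the cone over the rational normal curve of degree $m-1$, so it is normal. For $0\le j\le m$, the ring $B_A$ contains $t^2y^j$. It also contains $t\dot ty^j$, because
\[
t\dot ty^j=z_j\dot z_0\quad(j<m),\qquad t\dot ty^m=2z_{m-1}\dot z_1-z_{m-2}\dot z_2 .
\]
Apply the identity
\[
\sum_{j=0}^m\binom mj(-y)^{m-j}\,\tau(gy^j)=g\,\tau(y)^m
\]
to $g=t^2$ and $g=t\dot t$. It shows that $t\theta$ and $\dot t\theta$ belong to $L_m(B_A,R_A)$. On the other hand, a monomial of $B$ divisible by $y^m$ is divisible by $t^2$. So the coefficient of $\tau(y)^m$ in $\tau(f)$ is divisible by $t^2$ for all $f\in B$, and $\theta\notin L_m(B,R_{(t)})$.

Suppose now that $m=p=\operatorname{char}k$. Put $x=t^{p^2-1}$, $f=x^p/t$, $h=\tau(x)$, and
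\[
B=k[x,f,y_2,\dots,y_d],\qquad\theta=t^{-2}h^p=\pm\,t^{p(p^2-2)-2}\,\tau(t)^p .
\]
Since $f=t^{-p^2}x^{p+1}$ and $\tau(t^{-p^2})=0$, we have $\tau(f)=t^{-1}x^{p-1}h+t^{-1}h^p$. Thus $L_p(B,R)$ is spanned by $t\theta=t^{-1}h^p$ and the monomials in $h,\tau(y_2),\dots,\tau(y_d)$. In particular, $\theta\notin L_p(B,R_{(t)})$. The components of $(t^{-1}h^p)^A$ along $\eps_0$ and $\eps_1$ are $t\theta$ and $-\dot t\theta$, and they belong to $L_p(B_A,R_A)$.

In both cases we conclude by Lemma~\ref{le:obstruction}.
\end{proof}

The flag blow-up $\Nf$ dominates $N_i$ for $i\le m$. So Theorem~\ref{th:nomodel} rules out property (2) of Theorem~\ref{th:range} when $m!=0$ in $k$, and when $m\ge3$ and $d\ge2$. The next proposition deals with the remaining case, and completes the proof of that theorem. It uses monomial curves, whose higher Nash blow-ups were studied through their semigroups in \cite{Yas07,CDG21}.

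\begin{proposition}\label{pr:curve}
If $m\ge4$ and $m!\ne0$ in $k$, then there is a curve for which $\iota_{A,m}$ is not a morphism.
\end{proposition}

\begin{proof}
Let $p>m$ be a prime, equal to $\operatorname{char}k$ if that is positive. Put $q=p+1$, choose $g>mq$ with $g\equiv1\pmod p$, and set
\begin{gather*}
\gamma_j=g+(j-1)q\qquad(1\le j\le m-2),\\
\gamma_{m-1}=g+(m-2)q+1,\qquad\gamma_m=g+(m-2)q+p .
\end{gather*}
Let $\Gamma$ be the set of nonempty sums of these numbers, and let $X=\Spec B$ with $B=k[t^\gamma\mid\gamma\in\Gamma]$. The function field is $k(t)$. The $\gamma_j$ are the $m$ smallest elements of $\Gamma$, and each differs by at least $2$ from every other element. Their residues modulo $p$ are $1,\dots,m-2,m,m-1$, so they are distinct and nonzero in $k$.

Let $h=\tau(t)$ and write $t+h=t\exp(u)$, which makes sense modulo degree $m+1$. Then $\tau(t^\gamma)=t^\gamma(\exp(\gamma u)-1)$. For $i\le m$, the Vandermonde determinant shows that the $\exp(\gamma_ju)-1$ with $j\le i$ form a $k$-basis of $(u)/(u^{i+1})$. So, for every other $\gamma\in\Gamma$, the element $\tau_i(t^\gamma)$ is a $k$-linear combination of the $t^{\gamma-\gamma_j}\tau_i(t^{\gamma_j})$ with $j\le i$. Hence $L_i(B,k[t^2,t^3])$ is free, and the cusp $Y=\Spec k[t^2,t^3]$ dominates $\Nf(X)$.

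Suppose that $\iota_{A,m}$ is a morphism. By Lemma~\ref{le:zero}(1), the module $L^0$ is free over the local ring $R$ of the singular point of $Y$. Write $t+h^A=t\exp(u^A)$ with $u^A=u+\dot u\eps_1+\cdots$, and take the components of $u^A$ as variables. Then $R\oplus L^0$ is spanned by $1$ and the products of components of the $t^\gamma\exp(\gamma u^A)$, $\gamma\in\Gamma$. We claim that
\[
M=\sum_{\gamma\in\Gamma+\Gamma}R\,t^\gamma\exp(\gamma u)\subset K[u]/(u^{m-1})
\]
is a direct summand of $R\oplus L^0$.

The first two components of $t^\gamma\exp(\gamma u^A)$ are $t^\gamma\exp(\gamma u)$ and $\gamma t^\gamma\exp(\gamma u)\dot u$. As the $\gamma_j$ are nonzero in $k$, multiplication by $\dot u^2$ maps $M$ into $L^0$. To go back, substitute $u^A=u+w_1\eps_1+w_2\eps_1^2$ in a polynomial $F$, and put
\[
\pi(F)=[w_1^2]F-\frac12\,\frac{d}{du}\,[w_2]F\pmod{u^{m-1}},
\]
where the brackets extract the coefficient of a monomial in $w_1,w_2$. The expansion
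\[
\exp(\gamma u^A)=\exp(\gamma u)\Big(1+\gamma w_1\eps_1+\big(\gamma w_2+\tfrac12\gamma^2w_1^2\big)\eps_1^2+\cdots\Big)
\]
shows that $\pi$ kills each component of $t^\gamma\exp(\gamma u^A)$. It also kills constants. It sends a product of two or more components to a $k$-multiple of $t^\gamma\exp(\gamma u)$, for some $\gamma\in\Gamma+\Gamma$. Finally, $\dot u$ becomes $w_1$, so $\pi(G(u)\dot u^2)=G(u)$. This proves the claim, and so $M$ is free.

Since $m\ge4$, the $m$ smallest elements of $\Gamma+\Gamma$ are
\[
2g,\quad 2g+q,\quad\dots,\quad 2g+(m-2)q,\quad 2g+(m-2)q+1,
\]
and they are distinct modulo $p$. A basis of $M$ can be extracted from the given generators, and its determinant divides in $R$ the determinant of any $m-1$ generators. By comparing orders in $t$, we see that this basis must correspond to the first $m-1$ exponents. Replacing the last of these by the $m$-th multiplies the determinant by a nonzero constant times $t$. As $t\notin R$, this is a contradiction.
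\end{proof}

We close with two examples over an algebraically closed field of characteristic zero. The first shows that flags are needed in Theorem~\ref{th:range} already in order two.

\begin{example}\label{ex:simple}
Let $X=\Spec B$ with $B=k[t^3,t^4]$. As in the proof of Proposition~\ref{pr:curve}, the module $L_2(B,k[t^2,t^3])$ is free on $\tau(t^3)$ and $\tau(t^4)$. So the cusp $\Spec k[t^2,t^3]$ dominates $N_2(X)$. On the other hand, $N(\Sym^2\Om_X)$ is the blow-up of the fractional ideal $(1,t,t^2)$, which is $\Spec k[t]$. By Lemma~\ref{le:zero}(2), the map $J_A'(N_2(X))\dashrightarrow N_2(J_A'(X))$ is not a morphism.
\end{example}

\begin{example}
Let $X$ be the curve parameterized by $x=t^a$, $y=t^b$, with $1<a<b$ coprime. The ring $R=k[t]$ and the coordinate $x$ give a chart of order one, and the $j$-th divided derivative of $y$ is $\binom{b/a}{j}t^{b-ja}$. By the proof of Theorem~\ref{th:iso}, condition (4) can be tested on this chart, and it holds exactly when $r<b/a$. For instance, for $y^2=x^{2c+1}$ and $n\ge1$, the open immersion $J_n'(N(X))\hookrightarrow N(J_n'(X))$ is an isomorphism if and only if $n<c$.
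\end{example}

\end{document}
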